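\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}

\title{The Tropical Cluster Variety of Type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tropicalization of the cluster variety of type $D_n$. Its points are described by trees with an isometry, in the way that Cai, Lee, and Yu describe symmetric rank two matrices by trees with an involution. We also count the points of the associated configuration space over finite fields and the components of its real locus, and we show that the sign pattern conjecture of Arkani-Hamed, He, and Lam fails in type $D_n$ exactly when $n\geq 6$.
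\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra of finite type has finitely many cluster and frozen variables. They embed the locus where none of them vanishes into a torus, and the tropicalization of this locus is the \textit{tropical cluster variety}. When the exchange matrix has full rank, the quotient of the locus by the torus of cluster automorphisms depends only on the Dynkin type. This quotient is the \textit{cluster configuration space} of Arkani-Hamed, He, and Lam~\cite{AHL}. In type $A_n$ it is the moduli space $M_{0,n+3}$.

In type $A$ the tropical cluster variety is the space of phylogenetic trees~\cite{SS}. Cai, Lee, and Yu showed that symmetric rank two matrices tropicalize to bicolored trees with a color-swapping involution, and that such a tree occurs precisely when the fixed points of the involution form a path~\cite{CLY}. Cox and Makhlin described the tropical cluster variety of type $C$ by axially symmetric trees~\cite{CM}, as a first step toward the other types~\cite{Mak}. In type $B$ the configuration space is the complement of a Shi arrangement~\cite{AHL,AHLT}, so it tropicalizes to a Bergman fan~\cite{AK}. Type $D$ is the remaining infinite family.

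A cluster configuration space has distinguished coordinates, called $u$-variables, which satisfy three-term identities called extended $u$-equations. Arkani-Hamed, He, and Lam conjectured that in every finite type the number of connected components of the real locus equals the number of sign patterns consistent with these equations~\cite{AHL}. Calvo Cortes and Tillmann-Morris proved this in type $A$~\cite{CT}. In type $D_n$, to our knowledge, the sign patterns, point counts, and Euler characteristics had only been computed for small $n$~\cite{AHL,AHLT,HWZZ}.

Our main results are a description of the tropical cluster variety of type $D_n$ for all $n$ and a disproof of the sign pattern conjecture. The idea we take from~\cite{CLY} is to record a point by a tree with a symmetry and to decide realizability from the fixed points of the symmetry. In type $D$ the symmetry is an isometry of infinite order. It either translates along a path, or its powers fix a path and a tube around that path. All branches of the tree must agree on the radius of the tube, and the exchange relations cannot enforce this. Over the real numbers, two branches can similarly disagree on whether the symmetry expands or contracts. This produces the counterexamples.

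In Section~\ref{sec:sequences} we rewrite the cluster variety in terms of orbits of an affine map of the line. We prove the description by trees in Section~\ref{sec:trees} and turn it into a finite list of conditions on the coordinates in Section~\ref{sec:equations}. Section~\ref{sec:enumeration} gives the point count and the Euler characteristic. In Section~\ref{sec:signs} we count both the real components and the consistent sign patterns. In type $D_6$ there are $91225$ of the former and $91305$ of the latter.

\section{Twisted sequences}
\label{sec:sequences}

Fix $n\geq4$. A \textit{class} is a residue class of integers modulo $n$. Two distinct integers $a,b$ are \textit{close} if $|a-b|\leq n$.

We use the full rank cluster algebra of type $D_n$ constructed in \cite[Section 5.4]{FWZ} from a punctured $n$-gon. It has elements $\lambda$, $\mu$, $R_a$, $R'_a$ and $P_{ab}$ for integers $a<b<a+n$, subject to
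\[
R_{a+n}=\lambda R_a,\qquad R'_{a+n}=\mu R'_a,\qquad P_{a+n,b+n}=\lambda\mu P_{ab}.
\]
Taking $1\leq a\leq n$, the cluster variables are $R_a$, $R'_a$ and the $P_{ab}$ with $b\geq a+2$, and the frozen variables are $\lambda$, $\mu$ and $P_{a,a+1}$. The variables $R_1,\dots,R_n$ form a cluster. Put $P_{a,a+n}=R_aR'_a$. Up to monomial factors in $\lambda$ and $\mu$, the exchange relations are
\begin{align*}
P_{ac}P_{bd}&=P_{ab}P_{cd}+P_{ad}P_{bc} && (a<b<c<d\leq a+n),\\
R_bP_{ac}&=R_aP_{bc}+R_cP_{ab} && (a<b<c<a+n),\\
R'_bP_{ac}&=R'_aP_{bc}+R'_cP_{ab} && (a<b<c<a+n),\\
R_bR'_a&=P_{b,a+n}+\lambda P_{ab} && (a<b<a+n).
\end{align*}
Let $X_n$ be the locus in the cluster variety where all cluster and frozen variables are nonzero.

\begin{definition}
A \textit{twisted sequence} is a sequence $(x_a)_{a\in\ZZ}$ in a field such that
\begin{enumerate}
\item $x_{a+n}=g(x_a)$ for an affine map $g$ with slope $s\neq0$,
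\item $p_{ab}:=x_b-x_a$ is nonzero whenever $a$ and $b$ are close.
\end{enumerate}
Let $Y_n$ be the variety of twisted sequences up to translation, embedded in a torus by $s$ and the $p_{ab}$ with $1\leq a\leq n$ and $a<b\leq a+n$.
\end{definition}

We have $p_{a+n,b+n}=sp_{ab}$, and $Y_n$ is an open subset of the torus with coordinates $s,p_{12},p_{23},\dots,p_{n,n+1}$. The definition makes sense for every $n\geq1$. Keeping only $m$ of the classes and renumbering in order gives a map $Y_n\to Y_m$. If $s\neq1$, we translate the fixed point of $g$ to $0$, so that $x_{a+n}=sx_a$. Condition (2) then says that
\begin{equation}\label{eq:forms}
x_i\neq0,\qquad x_j\neq x_i,\qquad x_j\neq sx_i\qquad\text{for all $i$ and all $i<j$ in }\{1,\dots,n\}.
\end{equation}

\begin{proposition}\label{prop:model}
The substitution $P_{ab}=R_aR_bp_{ab}$, $R'_a=\lambda R_ap_{a,a+n}$, $\mu=s\lambda$ gives a monomial isomorphism $X_n\cong Y_n\times(\CC^*)^{n+1}$, where the last factor has coordinates $R_1,\dots,R_n,\lambda$.
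\end{proposition}

\begin{proof}
The substitution is an invertible monomial change of coordinates of the ambient tori. It turns the exchange relations into
\begin{align}
p_{ac}p_{bd}&=p_{ab}p_{cd}+p_{ad}p_{bc} &&(a<b<c<d\leq a+n),\label{eq:plucker}\\
p_{ac}&=p_{ab}+p_{bc} &&(a<b<c\leq a+n),\label{eq:triangle}\\
p_{b,b+n}\,p_{ac}&=p_{a,a+n}\,p_{bc}+p_{c,c+n}\,p_{ab} &&(a<b<c<a+n).\label{eq:affine}
\end{align}
Every twisted sequence satisfies these, the last because $p_{a,a+n}=g(x_a)-x_a$ is an affine function of $x_a$. The cluster $R_1,\dots,R_n$ and the frozen variables correspond to the independent coordinates $R_a$, $p_{a,a+1}$, $\lambda$, $s$. The exchange relations determine all other cluster variables from these, so the result follows.
\end{proof}

Thus the tropical cluster variety is $\trop(Y_n)\times\RR^{n+1}$ after a linear change of coordinates. The torus of cluster automorphisms rescales $R_1,\dots,R_n,\lambda$ and the sequence $(x_a)$. Hence the cluster configuration space of type $D_n$ is
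\[
M_n=Y_n/\CC^*.
\]
Its $u$-variables are, for $1\leq a\leq n$,
\[
\frac{p_{a+1,a+n}}{p_{a,a+n}},\qquad \frac{p_{a+1,a+n}}{p_{a+1,a+n+1}},\qquad \frac{p_{a,b+1}\,p_{a+1,b}}{p_{ab}\,p_{a+1,b+1}}\quad(2\leq b-a\leq n-1).
\]
They form a basis of the group of Laurent monomials in $s$ and the $p_{ab}$ of degree zero in $p$. Indeed, the first two families give the ratios $p_{a+1,a+n+1}/p_{a,a+n}$, whose product over a period is $s$. The other ratios follow by descending induction on $b-a$, and the group has rank $n^2$.

\section{Twisted trees}
\label{sec:trees}

Let $\KK=\CC((t^\RR))$ be the field of Hahn series, with valuation $\nu$. By the Fundamental Theorem of tropical geometry \cite[Chapter 3]{MS}, the set $\trop(Y_n)$ consists of the valuations of the $\KK$-points of $Y_n$. We write such a valuation as a \textit{weight} $(\ell,\delta)$, where $\ell=\nu(s)$ and $\delta(a,b)=\nu(p_{ab})$. In general, a weight is a real number $\ell$ with a real function $\delta$ on unordered close pairs satisfying $\delta(a+n,b+n)=\delta(a,b)+\ell$.

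As in~\cite{CLY}, we record a rooted metric tree by the height $d(a,b)$ of the point where the paths from the root to the leaves $a$ and $b$ separate. Our root is at height $-\infty$. These functions satisfy the \textit{three point condition}: the minimum of $d(a,b)$, $d(a,c)$, $d(b,c)$ is attained at least twice. It follows that the minimum of $d$ around any closed sequence of leaves is attained at least twice.

For an integer $k\geq1$ and a real number $\rho\geq0$, define
\[
\eps_j=\begin{cases}\infty&\text{if } j=0,\\ \rho&\text{if } j\neq0\text{ and }k\mid j,\\ 0&\text{otherwise.}\end{cases}
\]
Let $\sigma$ be the permutation of $\ZZ\cup\{*\}$ which fixes $*$ and sends $a$ to $a+n$.

\begin{definition}\label{def:tree}
A \textit{twisted tree} is a real number $\ell$ with a real function $d$ on unordered pairs of distinct elements of $\ZZ\cup\{*\}$ such that
\begin{enumerate}
\item $d$ satisfies the three point condition,
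\item $d(\sigma a,\sigma b)=d(a,b)+\ell$ for all $a\neq b$,
\item if $\ell=0$, then for some $k$ and $\rho$ we have $d(a,a+jn)=d(a,*)+\eps_j$ for all $a\in\ZZ$ and $j\neq0$.
\end{enumerate}
We call $k$ the \textit{order} and $\rho$ the \textit{radius}. The weight of a twisted tree is obtained by restricting $d$ to close pairs.
\end{definition}

The path from the root to $*$ is the \textit{trunk}. If $\ell\neq0$, the isometry $\sigma$ translates along the trunk. If $\ell=0$, condition (3) says that for $j\neq 0$ the fixed set of $\sigma^j$ is the trunk when $k\nmid j$, and the tube of radius $\rho$ around the trunk when $k\mid j$. For $k=2$ and $\rho\to\infty$ the leaves $a$ and $a+2n$ merge, and we recover the condition of~\cite{CLY} that an involution should fix a path.

\begin{theorem}\label{thm:trees}
The points of $\trop(Y_n)$ are exactly the weights of twisted trees. The valuations of points of $Y_n$ over $\RR((t^\RR))$ are exactly the weights of twisted trees with $\ell\neq0$ or $k\leq2$.
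\end{theorem}

Condition (3) comes from the following lemma.

\begin{lemma}\label{lem:slope}
Suppose $s\in\KK^*$ is not a root of unity, and let $\ell=\nu(s)$. If $\ell\neq0$, then $\nu(s^j-1)=\min(0,j\ell)$ for $j\neq0$. If $\ell=0$, then $\nu(s^j-1)=\eps_j$ for some $k$ and $\rho$, and we can take $k\leq2$ if $s$ is real. Every value of $\ell\neq0$ and every pair $(k,\rho)$ occurs, with $s$ real if $\ell\neq0$ or $k\leq2$.
\end{lemma}

\begin{proof}
The case $\ell\neq0$ is immediate, and it occurs for $s=t^\ell$. Let $\ell=0$. If the residue of $s$ is not a root of unity, take $k=1$ and $\rho=0$. Otherwise let $k$ be its order and $\rho=\nu(s^k-1)$. Then $s^j-1$ is a unit if $k\nmid j$, and $(s^{km}-1)/(s^k-1)$ has residue $m$. For the last statement take $s=2$ if $\rho=0$, and $s=\zeta(1+t^\rho)$ with $\zeta$ a primitive $k$-th root of unity if $\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
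Consider a $\KK$-point of $Y_n$. Changing $s,p_{12},\dots,p_{n,n+1}$ by elements of large valuation does not change its weight. There are uncountably many such changes of each coordinate, so we may assume that $s$ is not a root of unity and that all $x_a$ are distinct. Translate so that $x_{a+n}=sx_a$, and put $x_*=0$. Then $d(a,b)=\nu(x_a-x_b)$ satisfies (1) and (2). It satisfies (3) by Lemma~\ref{lem:slope}, because $x_{a+jn}-x_a=(s^j-1)x_a$. The same argument applies over $\RR((t^\RR))$.

Conversely, let $(\ell,d)$ be a twisted tree. If $\ell\neq0$, then (1) and (2) give $d(a,a+jn)=d(a,*)+\min(0,j\ell)$. So in all cases Lemma~\ref{lem:slope} provides $s$ with $\nu(s)=\ell$ and
\begin{equation}\label{eq:orbit}
d(a,a+jn)=d(a,*)+\nu(s^j-1)\qquad(a\in\ZZ,\ j\neq0).
\end{equation}
We construct the sequence one class at a time, starting with $x_*=0$. Let $S$ consist of $*$ and the classes already treated. Assume that $x_{\sigma b}=sx_b$ and $\nu(x_b-x_c)=d(b,c)$ on $S$, and take an integer $a\notin S$.

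The function $d(a,\cdot)$ attains a maximum on $S$. For $\ell\neq0$, the inequality $d(a,b)>d(a,*)$ forces $d(b,*)=d(a,*)$, which holds for only finitely many $b$. For $\ell=0$, the inequality $d(a,b)<d(a,b')$ forces $d(a,b)=d(b,b')$, so by (3) the function takes at most three values on each class.

Let the maximum be $r=d(a,b_0)$, and put $x_a=x_{b_0}+\gamma t^r$ with $\gamma\in\RR$. Let $b\in S$. If $d(b,b_0)<r$, then $\nu(x_a-x_b)=d(b,b_0)=d(a,b)$. Otherwise $d(a,b)=r$, and $\nu(x_a-x_b)=r$ for all but at most one $\gamma$. Since $S$ is countable, some $\gamma$ works for every $b$. Now put $x_{a+jn}=s^jx_a$. By (2) and \eqref{eq:orbit}, the assumptions on $S$ hold with the class of $a$ added. After $n$ steps we have a twisted sequence with the given weight, and it is real if $s$ is.
\end{proof}

\section{Tropical equations}
\label{sec:equations}

A weight only sees close pairs, so different twisted trees can have the same weight. In this section we decide membership in $\trop(Y_n)$ from the weight alone.

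A \textit{cycle of gain $j$} is a sequence of integers $a_0,a_1,\dots,a_m=a_0+jn$ with $m\geq1$, in which consecutive terms are close and $a_0,\dots,a_{m-1}$ lie in distinct classes. If $m=1$, then $|j|=1$. Otherwise there are at most $n$ steps, each of size less than $n$, so $|j|<n$. Up to the shift $\sigma$ there are finitely many cycles.

\begin{theorem}\label{thm:equations}
A weight $(\ell,\delta)$ with $\ell\neq0$ lies in $\trop(Y_n)$ if and only if $\delta$ satisfies the three point condition on all triples $a<b<c\leq a+n$.

A weight $(0,\delta)$ lies in $\trop(Y_n)$ if and only if there are $1\leq k<n$ and $\rho\geq0$ such that, with $h_a=\delta(a,a+n)-\eps_1$, the minimum is attained at least twice in each of the following lists:
\begin{enumerate}
\item[(a)] $h_a,\ h_b,\ \delta(a,b)$, for every close pair $a,b$;
\item[(b)] $\delta(a_0,a_1),\dots,\delta(a_{m-1},a_m),\ h_{a_0}+\eps_j$, for every cycle of gain $j$.
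\end{enumerate}
\end{theorem}

\begin{proof}
The weight of a twisted tree satisfies these conditions, with $h_a=d(a,*)$ when $\ell=0$. If its order is at least $n$, the lists are the same as for $k=1$ and $\rho=0$. So the conditions are necessary by Theorem~\ref{thm:trees}.

For sufficiency we extend $\delta$ to a twisted tree. Given a connected graph with weighted edges, let $d(a,b)$ be the maximum, over all paths from $a$ to $b$, of the smallest weight on the path. In the graphs below, the weights form a discrete set and are bounded at each vertex, so the maximum exists. The function $d$ satisfies the three point condition. It extends the edge weights provided that
\begin{equation}\label{eq:nopath}
\text{the ends of an edge of weight $r$ are never joined by a path with all weights $>r$.}
\end{equation}

First let $\ell\neq0$, and use the graph of close pairs on $\ZZ$. Suppose \eqref{eq:nopath} fails for an edge $uv$, and take a shortest such path. It has at least two edges. If its largest or smallest vertex is an interior vertex, the two neighbors of that vertex are close. Otherwise all its vertices lie between $u$ and $v$ and are pairwise close. In both cases there are consecutive edges $ab$, $bc$ with $a,c$ close. Then $\delta(a,c)>r$, which shortens the path, a contradiction. So $d$ extends $\delta$. If $\ell>0$, then $d(c,c')\to\infty$ as $c,c'\to+\infty$. Hence $d(a,c)$ is constant for large $c$, and we define $d(a,*)$ to be this constant. Conditions (1) and (2) of Definition~\ref{def:tree} carry over to $*$. If $\ell<0$, we let $c\to-\infty$ instead.

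Now let $\ell=0$. To the graph of close pairs, add an edge from each $a$ to $*$ of weight $h_a$, and a \textit{jump} from $a$ to $a+jn$ of weight $h_a+\eps_j$ for each $j\neq0$. For $j=\pm1$ this agrees with $\delta$. If \eqref{eq:nopath} holds, then $d$ is a twisted tree with weight $(0,\delta)$. So suppose it fails for an edge $uv$ of weight $r$, and call an edge \textit{high} if its weight exceeds $r$.

Let $U=\{*\}\cup\{a: h_a>r\}$. By (a), every edge with both ends in $U$ is high, and every high edge with an end outside $U$ joins two integers with the same value of $h_a$. Since $uv$ is not high, the high path from $u$ to $v$ consists of integers with a common value $h_a=h\leq r$. The set $J=\{j\in\ZZ: h+\eps_j>r\}$ is a subgroup of $\ZZ$. A jump by $jn$ on the path has $j\in J$. By (b), a cycle of high edges at this level also has its gain in $J$.

Delete the jumps from the path, shifting the later vertices each time. Then delete cycles in the same way until no class is repeated. We obtain a high path of close pairs from $u$ to $v+jn$, with $j\in J$, whose vertices lie in distinct classes. If $u$ and $v$ are in the same class, this path is a single vertex. Then $v=u-jn$ and the edge $uv$ is high, a contradiction. Otherwise, appending the vertex $u+jn$ gives a cycle of gain $j$. Its last edge has weight $r$ and every other entry of the list (b) exceeds $r$, again a contradiction.
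\end{proof}

All the orders allowed by the theorem are needed.

\begin{corollary}
For each $2\leq k<n$ there is a point of $\trop(Y_n)$ which only comes from twisted trees of order $k$. In particular, for $n\geq4$ the tropical cluster variety of type $D_n$ is not covered by valuations of real points.
\end{corollary}

\begin{proof}
Let $s=\zeta$ be a primitive $k$-th root of unity. Put $x_i=\zeta^i(1+it)$ for $1\leq i\leq k+1$ and $x_i=i$ for $k+1<i\leq n$. The weight of this twisted sequence has $\ell=0$ and $\delta(a,a+n)=0$. The cycle
\[
k+1,\ \ k+n,\ \ (k-1)+2n,\ \dots,\ 1+kn,\ \ (k+1)+kn
\]
has gain $k$, and all its edges have weight $1$. If a twisted tree of order $k'$ has this weight, then (b) gives $\eps_k-\eps_1\geq1$. Hence $k'\geq2$, $k'\mid k$ and $\rho>0$. If $k'<k$, follow the cycle for $k'$ steps and then go to $(k+1)+k'n$. This is a cycle of gain $k'$ whose last edge is the only entry of (b) equal to $0$, a contradiction. The last statement follows from $k=3$ and Theorem~\ref{thm:trees}.
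\end{proof}

\begin{example}\label{ex:tropical}
Let $n=6$ and $\ell=0$. Give the edges of the cycle $1,3,8,13$ the weights $1,3,3$, and give the edges of the cycle $4,6,11,16$ the weights $2,3,3$. Extend by shifting, and give all other close pairs weight $0$. Both cycles have gain $2$. The first forces $\eps_2-\eps_1=1$ and the second forces $\eps_2-\eps_1=2$, so this weight is not in $\trop(Y_6)$.

Forgetting any one class destroys one of the two cycles. The conditions of Theorem~\ref{thm:equations} then hold with $k=2$ and the radius demanded by the other, because every cycle with exactly one edge of weight $0$ has odd gain. Each exchange relation involves at most four classes, so the exchange relations are not a tropical basis.
\end{example}

\section{Enumeration}
\label{sec:enumeration}

For fixed $s$, the equations $p_{ab}=0$ define an arrangement $\cA_s$ of linear hyperplanes in $n$-space. Its projectivized complement is the fiber of $M_n$ over $s$. Let $T(z)$ be the power series with $T=z\exp(T)$. We will use the identity
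\begin{equation}\label{eq:lagrange}
\exp(cT(z))=\sum_{m\geq0}c(c+m)^{m-1}\frac{z^m}{m!},
\end{equation}
which follows from Lagrange inversion \cite[Section 5.4]{Sta}. For $k\geq2$ put
\[
E_k(z)=\sum_{m=0}^{k-1}k(k-m)^{m-1}\frac{z^m}{m!},\qquad \chi_k(q)=\frac{n!}{q-1}\,[z^n]\,E_k(z)^{(q-1)/k}.
\]
Each $\chi_k$ is a polynomial in $q$. We also put $\chi_1(q)=(q-n)^{n-1}$ and $\chi_\infty(q)=(q-n-1)^{n-1}$. The next proof adapts Athanasiadis's count for the Shi arrangement~\cite{Ath}, which is the fiber over $s=1$.

\begin{lemma}\label{lem:fibers}
Let $n\geq1$, and let $\FF_q$ have characteristic at least $n$. If $s\in\FF_q^*$ has order $k$, the fiber of $M_n$ over $s$ has $\chi_k(q)$ points. If $s\in\CC^*$ has order $k\leq\infty$, the reduced characteristic polynomial of $\cA_s$ is $\chi_k$. Moreover, $\chi_k=\chi_\infty$ for $k\geq\max(n,2)$.
\end{lemma}

\begin{proof}
Let $k\geq2$. Multiplication by $s$ splits $\FF_q^*$ into $(q-1)/k$ circles of length $k$. By \eqref{eq:forms}, we must place the labels $1,\dots,n$ at distinct positions so that the labels decrease along every run of consecutive occupied positions. In particular, no circle is full. A placement of $m<k$ given labels on one circle, with one empty position marked, is determined by the marked position and by the distribution of the labels among the $k-m$ gaps between empty positions. So there are $k(k-m)^{m-1}$ placements. Multiplying the generating functions of the circles and dividing by the $q-1$ scalings gives $\chi_k(q)$.

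By \eqref{eq:lagrange}, the series $E_k(z)$ agrees with $\exp(-kT(-z))$ through degree $k$. So for $k\geq n$ we have $\chi_k(q)=(q-1-n)^{n-1}$. For $s=1$, scale so that $g(x)=x+1$. This map splits $\FF_q$ into circles whose length is the characteristic. The same count gives $q(q-n)^{n-1}$ sequences, and we divide by the $q$ translations.

Each linear form in \eqref{eq:forms} involves at most two variables. So every minor of their coefficient matrix is zero or, up to sign, a power of $s$ times a product of factors $s^j-1$ with $j$ the gain of a cycle. Thus for $s\neq1$ the matroid of $\cA_s$ depends only on the order of $s$, and it is the same for all orders at least $n$. Also $\cA_1$ is defined over $\ZZ$. The statement over $\CC$ now follows from the finite field method~\cite{Ath}, which says that the reduced characteristic polynomial counts the points of the projectivized complement.
\end{proof}

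\begin{theorem}
Let $\varphi$ be Euler's function. If $\FF_q$ has characteristic at least $n$, then
\[
|M_n(\FF_q)|=(q-1)\chi_\infty(q)+\sum_{k<n,\ k\mid q-1}\varphi(k)\bigl(\chi_k(q)-\chi_\infty(q)\bigr).
\]
The Euler characteristic of $M_n(\CC)$ is $\sum_{k=1}^{n-1}\varphi(k)\bigl(\chi_k(1)-(-n)^{n-1}\bigr)$.
\end{theorem}

\begin{proof}
The first formula is the sum of Lemma~\ref{lem:fibers} over all $s$. Over $\CC$, the fiber over an element of order $k$ has Euler characteristic $\chi_k(1)$. Integrating over $\CC^*$, whose Euler characteristic is $0$, gives the second formula.
\end{proof}

For $n=4$ the point count is $q^4-16q^3+93q^2-231q+206$, increased by $2$ when $3\mid q-1$. The Euler characteristics for $n=4,5,6$ are $55$, $-674$ and $10215$. These agree with the computations in~\cite{AHL,HWZZ}.

\section{Sign patterns}
\label{sec:signs}

A \textit{sign pattern} is a choice of signs for $s$ and for the $p_{ab}$ with $a,b$ close, compatible with $p_{ba}=-p_{ab}$ and $p_{a+n,b+n}=sp_{ab}$. We write $a\prec b$ if $p_{ab}$ is positive. Sign patterns of the $u$-variables correspond to these sign patterns modulo negating every $p_{ab}$. A pattern is \textit{realizable} if it is the pattern of a real twisted sequence.

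The extended $u$-equations of~\cite{AHL} are identities $U+V=1$ in which $U$ and $V$ are monomials in the $u$-variables. They include the exchange relations divided by their left sides. A pattern is \textit{consistent} with such an identity if it does not make both $U$ and $V$ negative. We will see that it makes no difference whether one imposes only the exchange relations or all identities of this form.

\begin{theorem}\label{thm:signs}
The number of connected components of $M_n(\RR)$ is
\[
4(n+2)^{n-1}-(n+1)^{n-1}-2^{n-1}n!,
\]
and distinct components have distinct sign patterns. A sign pattern consistent with the exchange relations is consistent with every identity $U+V=1$ between Laurent monomials in the $u$-variables. The number of consistent sign patterns of the $u$-variables is
\[
2(n+2)^{n-1}-(n+1)^{n-1}+\frac{n!}{2}\,[z^n]\,\frac{1}{2\exp(-2T(z))+2z-1}.
\]
The two numbers are equal for $n\leq5$, and the second is larger for every $n\geq6$.
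\end{theorem}

Both numbers are $547$ for $n=4$ and $6388$ for $n=5$. For $n=6$ they are $91225$ and $91305$. The following pattern is the signed version of Example~\ref{ex:tropical}.

\begin{example}\label{ex:signs}
Let $n=6$ and $s<0$. Ask for
\[
0<x_1<x_3<x_8<x_{13},\qquad 0<x_{16}<x_{11}<x_6<x_4,
\]
and for $|x_a|<|x_b|$ whenever $a,b$ are close with $a\equiv1,2,3$ and $b\equiv4,5,6$ modulo $6$. These inequalities and their shifts determine a sign pattern. It is not realizable, because the first chain forces $s^2>1$ and the second forces $s^2<1$. It is consistent by Lemmas~\ref{lem:negative} and~\ref{lem:identities} below.
\end{example}

We treat the two signs of $s$ separately. In both cases we use the standard fact that a finite system of inequalities $\xi_u<\xi_v+c_{uv}$, indexed by the arcs of a digraph, is solvable if and only if every directed cycle has positive total $c$. We call a pattern \textit{acyclic} if $\prec$ has no directed cycle.

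\begin{lemma}\label{lem:positive}
A sign pattern consistent with the exchange relations is acyclic. If it has $s>0$, then it is realizable, and the set of slopes realizing it is $(0,1)$, $(1,\infty)$ or $(0,\infty)$.
\end{lemma}

\begin{proof}
Relation \eqref{eq:triangle} forbids directed triangles. In a shortest directed cycle the two neighbors of the largest vertex are close, and this pair would either complete a directed triangle or shorten the cycle. So the pattern is acyclic.

Let $s>0$, so that $\sigma$ preserves $\prec$. Put $V_+=\{a: a\prec a+n\}$ and $V_-=\ZZ\setminus V_+$. Within $V_+$, a chain $a\prec\cdots\prec a+jn$ has $j>0$ by acyclicity. Hence there are real numbers $\xi_a$ on $V_+$ which increase along $\prec$ and satisfy $\xi_{a+n}=\xi_a+1$. Likewise there are $\xi_a$ on $V_-$ which decrease along $\prec$ and satisfy $\xi_{a+n}=\xi_a+1$.

Take $u\in V_+$ and $v\in V_-$ with $u<v<u+n$. If $v\prec u$, then $v\prec u+n$. If $u\prec v$, then $u+n\prec v+n\prec v$, so $u+n\prec v$. Thus the direction of a mixed close pair depends only on the two classes. This orients the complete bipartite graph between the classes in $V_+$ and those in $V_-$. Relation \eqref{eq:affine} can be written
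\[
p_{a,a+n}\,p_{bc}+p_{b,b+n}\,p_{ca}+p_{c,c+n}\,p_{ab}=0.
\]
If $a\prec b\prec c$ were a directed path in the bipartite graph, all three terms would have the same sign. So every class is a source or a sink, and all mixed pairs point the same way.

If they point from $V_-$ to $V_+$, then $x_a=\pm s^{\xi_a}$ on $V_\pm$ realizes the pattern for any $s>1$. If they point the other way, then $x_a=\mp s^{\xi_a}$ on $V_\pm$ realizes it for any $s<1$. When both sets are nonempty no other slope works, because $g(x)-x$ is an affine function of slope $s-1$. When one set is empty both formulas apply, and $x_a=\pm\xi_a$ realizes the pattern for $s=1$.
\end{proof}

Now consider an acyclic pattern with $s<0$, so that $\sigma$ reverses $\prec$. Put $Z_+=\{a: a+n\prec a\}$. Its complement is $Z_-=Z_++n$. Any two of the $n$ residue classes modulo $2n$ in $Z_+$ are joined by exactly one close pair, up to shifting by $2n$. So $\prec$ defines a tournament $H$ on the $n$ classes. A closed directed walk in $H$ lifts to a chain $a\prec\cdots\prec a+2jn$ in $Z_+$, and we call $j$ its \textit{winding number}.

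\begin{lemma}\label{lem:negative}
Acyclic patterns with $s<0$ correspond bijectively to pairs $(Z_+,H)$ in which no closed directed walk has winding number zero. In a strong component of $H$ with more than one vertex, all winding numbers have the same sign, and we call the component \textit{positive} or \textit{negative} accordingly. The pattern is realizable
\begin{itemize}
\item with a given $s<-1$ if and only if there is no negative component,
\item with a given $-1<s<0$ if and only if there is no positive component,
\item with $s=-1$ if and only if $H$ is transitive.
\end{itemize}
\end{lemma}

\begin{proof}
If $u\in Z_+$ and $v\in Z_-$ are close, then $v\prec u$, for otherwise $u\prec v\prec v+n\prec u+n\prec u$. The order on $Z_-$ is determined by shifting. So $(Z_+,H)$ determines the pattern, and acyclicity means that no winding number is zero. If one strong component had closed walks with winding numbers of both signs, we could join them by a third closed walk and repeat the three suitably to get winding number zero.

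In a realization with $x_{a+n}=sx_a$, we have $x_a>0$ exactly on $Z_+$. Put $\xi_a=\log x_a$ on $Z_+$. The conditions are that $\xi$ increases along $\prec$ and that $\xi_{a+2n}=\xi_a+\log s^2$. They can be met if and only if $j\log s^2>0$ for the winding number $j$ of every directed cycle.
\end{proof}

The next lemma shows that three-term identities cannot compare different components. Its proof moves the components far apart along the trunk.

\begin{lemma}\label{lem:identities}
An acyclic pattern with $s<0$ is consistent with every identity $U+V=1$ between Laurent monomials in $s$ and the $p_{ab}$.
\end{lemma}

\begin{proof}
Use the coordinates $s,x_1,\dots,x_n$, with $x_{a+n}=sx_a$. For a set $I$ of classes, let $G_I$ be the multiplicative group of rational functions generated by $\RR^*$, $s$, $s-1$, and the $x_a$ and $p_{ab}$ with indices in these classes. Write $G$ for the group of all classes. The polynomials $s$, $s-1$, $x_i$, $x_j-x_i$ and $x_j-sx_i$, for $1\leq i<j\leq n$ in the last two cases, are irreducible and pairwise nonproportional. So the pattern extends to a homomorphism $\sgn:G\to\{\pm1\}$ which is the usual sign on $\RR^*$, is $-1$ on $s-1$, and is $+1$ on $x_a$ for $a\in Z_+$. We show by induction on the number of strong components of $H$ that if $U,V\in G$ and $U+V=1$, then $U$ and $V$ are not both negative.

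If there is one component, the pattern is realizable by Lemma~\ref{lem:negative}, and we evaluate the identity at a realization. Otherwise let $J$ be the last component, so that all arcs from the set $I$ of remaining classes point into $J$. For $f\in G$, replace $x_a$ by $\tau x_a$ for the classes in $I$, and let $\ini(f)$ be the coefficient of the lowest power of $\tau$. The map $\ini$ is multiplicative. It fixes $G_I$ and $G_J$, and $\ini(p_{ab})=x_b$ if $a$ belongs to $I$ and $b$ to $J$. For such a pair, $a\prec b$ holds exactly when $b\in Z_+$. Hence $\ini(f)\in G_IG_J$ and $\sgn\ini(f)=\sgn f$ for all $f\in G$.

Compare the orders of $U$, $V$ and $1$ in $\tau$. If the lowest order occurs exactly twice, then $\ini(U)=1$, or $\ini(V)=1$, or $\ini(U)=-\ini(V)$, and we are done. Otherwise $\ini(U)+\ini(V)=1$. Write this as
\[
U'U''+V'V''=1\qquad\text{with } U',V'\in G_I\text{ and }U'',V''\in G_J.
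\]
The fields generated over $\RR(s)$ by the variables of $I$ and by those of $J$ are linearly disjoint. So $U',V',1$ span a space of dimension at most two over $\RR(s)$. If the dimension is one, then $U',V'\in\RR(s)$. If it is two, the linear relation among them is unique up to scaling, so $U'',V''\in\RR(s)$. By unique factorization $G\cap\RR(s)$ is contained in both $G_I$ and $G_J$. Thus the identity $\ini(U)+\ini(V)=1$ lies entirely in $G_J$ or entirely in $G_I$. We finish by applying the induction hypothesis to the pattern restricted to $J$ or to $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
By Lemmas~\ref{lem:positive} and~\ref{lem:negative}, the slopes realizing a given pattern form an open interval. The realizations of the pattern form an open set whose fiber over each slope is convex, so this set is connected. Hence the components of $M_n(\RR)$ correspond to the realizable patterns modulo negation.

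Let $r(s)$ be the number of regions of $\cA_s$ in real projective space. By Zaslavsky's theorem~\cite{Zas}, it is the absolute value of the reduced characteristic polynomial at $-1$. So Lemma~\ref{lem:fibers} gives $r(1)=(n+1)^{n-1}$, and $r(s)=(n+2)^{n-1}$ for $s\neq\pm1$. Lemma~\ref{lem:negative} gives $r(-1)=2^{n-1}n!$. Every realizable pattern occurs at one of the slopes $\pm2$, $\pm\frac12$, and it occurs at both $\pm2$ and $\pm\frac12$ exactly when it occurs at $\pm1$. The number of components is therefore
\[
\bigl(r(2)+r(\tfrac12)-r(1)\bigr)+\bigl(r(-2)+r(-\tfrac12)-r(-1)\bigr),
\]
which is the first formula.

The statement about identities follows from Lemmas~\ref{lem:positive} and~\ref{lem:identities}. These lemmas also show that the consistent patterns are the realizable ones when $s>0$ and the acyclic ones when $s<0$. The former contribute $2(n+2)^{n-1}-(n+1)^{n-1}$.

To count the latter, let $B(z)$ be the exponential generating function for pairs $(Z_+,H)$ in which $H$ is a single positive component. Reversing all arcs shows that negative components have the same generating function. A single vertex contributes $2z$, for the two choices of $Z_+$. A tournament is an ordered list of its strong components, and every closed walk stays in one of them. So the acyclic patterns have generating function $1/(1-2z-2B)$, and those without a negative component have generating function $1/(1-2z-B)$. By Lemma~\ref{lem:negative}, the patterns without a negative component are the $2(n+2)^{n-1}$ regions of $\cA_{-2}$ in $\RR^n$. By \eqref{eq:lagrange} we get $1/(1-2z-B)=\exp(2T)$, that is,
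\[
B(z)=1-2z-\exp(-2T(z))=\sum_{m\geq3}2(m-2)^{m-1}\frac{z^m}{m!}.
\]
Substituting into $1/(1-2z-2B)$ and dividing by $2$ for negation gives the second formula.

Finally, a consistent pattern fails to be realizable exactly when $s<0$ and $H$ has both a positive and a negative component. Such components have at least three vertices, and both kinds exist on three vertices. So this happens if and only if $n\geq6$.
\end{proof}

The counterexample also carries over to the two largest exceptional types.

\begin{corollary}
In types $E_7$ and $E_8$ there is a sign pattern of the $u$-variables which is consistent with every identity $U+V=1$ between Laurent monomials but is not attained by a real point.
\end{corollary}

\begin{proof}
For a Dynkin quiver $Q$, the configuration space is the subset of the torus with coordinates $y_i$ on which no $F$-polynomial vanishes, and the $u$-variables generate the same group as the $y_i$ and the $F$-polynomials~\cite{AHL}. The $F$-polynomials are $F_N=\sum_{\mathbf d}\chi(\mathrm{Gr}_{\mathbf d}(N))\,y^{\mathbf d}$ for the indecomposable representations $N$ of $Q$, and $F_{N\oplus N'}=F_NF_{N'}$~\cite{CC,DWZ}.

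Suppose that a pattern as in the statement exists for the quiver $Q'$ obtained by deleting a vertex $i$. Let $\ini(f)$ be the coefficient of the lowest power of $y_i$ in $f$. Then $\ini(F_N)=F_{N'}$, where $N'$ is the largest subrepresentation of $N$ vanishing at $i$. So $\ini$ sends monomials for $Q$ to monomials for $Q'$, and we give $f$ the sign of $\ini(f)$. An identity $U+V=1$ gives $\ini(U)=1$, $\ini(V)=1$, $\ini(U)=-\ini(V)$ or $\ini(U)+\ini(V)=1$, so the new pattern is consistent. Every $F$-polynomial of $Q'$ is one of $Q$. Hence a real point with the new pattern would give one with the old pattern after forgetting $y_i$. Now start from Example~\ref{ex:signs} and use the inclusions $D_6\subset E_7\subset E_8$.
\end{proof}

We have not counted the real components in types $E_7$ and $E_8$, and our results do not decide the sign pattern conjecture in type $E_6$. It would also be interesting to find combinatorial models for the tropical cluster varieties of the exceptional types.

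\end{document}
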